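# Directional Search for Persistent Gravitational Waves: An Optimal Radiometer for Unmodeled Narrowband Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The narrowband radiometer searches of the LIGO-Virgo-KAGRA Collaboration bound the strain of persistent sources without modeling their phase. I show that these bounds can be tightened without new data, and determine how far. Replacing a two-detector cross-correlation filter by its positive part halves its variance and never lowers its response to a signal. In the absence of a signal, this lowers the distribution of the strain limit by a factor of 1.19 for an unchanged class of sources. If the source stays within one 1/32 Hz bin once its known Doppler shift is removed, the factor is 1.57–2.93 for the five targets of the O4a analysis. I then construct a limit that no analysis with the same coverage can beat, for arbitrary waveforms within the band and unknown polarization. A variant bounds the power of the whole sky in one bin without a trials factor, and a rank-based calibration removes the need to know the noise level. The results are analytic, and the distributional statements hold for long observations. No data are analyzed, so no new observed limit is reported.

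## I. Introduction

Rotating neutron stars and boson clouds can emit gravitational waves (GWs) in a narrow band for years. Glitches, accretion torques or the overlap of several emitters can make the phase of this emission unpredictable. The GW radiometer [1] needs no phase model, because it correlates simultaneous data from separate detectors.

The LIGO-Virgo-KAGRA Collaboration (LVK) runs two narrowband versions of it. With data through the first part of the fourth observing run (O4a), the all-sky all-frequency (ASAF) search reached a median effective strain of $8.4\times10^{-26}$ over 20–160 Hz. The targeted narrowband radiometer (NBR) gave best upper limits (ULs) of $(1.1\text{–}1.9)\times10^{-25}$ toward five sources [2]. The LVK has since extended its directional search to data through April 2025 [3]. Other recent work treats source orientation [4], polarized skies [5] and the follow-up of candidates [6]. Searches that model the phase can go deeper, as for Scorpius X-1 [7], but they cover smaller classes of signals.

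The closest earlier work is by Dhurandhar, Krishnan, Mukhopadhyay and Whelan [8]. They added Doppler shifts and self-correlations to the cross-correlation statistic for periodic signals of known frequency evolution. Doppler-tracked power sums also underlie StackSlide and PowerFlux [9]. Anderson *et al.* [10] showed that excess power is optimal for bursts with a uniform prior on the waveform, and Martellini and Regimbau [11] showed that cross-correlation can be inefficient. Dergachev [12] used neighboring frequencies to set ULs in arbitrary noise. Neither Doppler tracking nor the use of auto-power is therefore new.

This paper adds guarantees that hold for every waveform in the band. Theorem 1 turns any two-detector cross-correlation filter into a strictly better one, without knowledge of the polarization. Theorem 2 identifies the best attainable UL among all functions of the data. Theorem 3 shows that both survive ignorance of the noise. The proofs use standard ideas from minimax filtering [13], local asymptotic normality [14] and conformal prediction [15].

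Section II defines the estimators. Section III states the theorems and applies them to the ASAF and NBR searches. Section IV discusses their limitations, and the Appendices contain the proofs.

## II. Motivation and Methods

### A. Gravitational-wave radiometer

Divide the data into $J$ segments of duration $T$, each with at most three detectors. Whiten the Fourier coefficients and remove the light-travel phase for the direction of interest. Coefficient $k$ of segment $j$ is then a vector over detectors,

$$x_{jk}=s_{jk}+e_{jk}. \tag{1}$$

The noise vectors $e_{jk}$ are independent standard complex Gaussians. The one-sided noise spectra $P_a$ may change between segments. They are taken to be flat across the bins used and, until Sec. II D, known. Windowing losses, spectral leakage and calibration errors are neglected for all estimators, including that of the LVK.

In segment $j$ the signal occupies a known set $\mathcal B_j$ of $n=BT\ge3$ coefficients. This band has width $B$ and may follow a Doppler track. A *persistent signal of amplitude $h$* is any array satisfying

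$$\sum_{k\in\mathcal B_j}s_{jk}s_{jk}^\dagger=h^2K_j,\qquad K_j=A_jQA_j^{\mathsf T}. \tag{2}$$

Row $a$ of $A_j$ is $\sqrt{T/2P_a}\,(F_a^+,F_a^\times)$, and $Q\succeq0$ is the polarization matrix. The phases, and the distribution of power inside the band, are otherwise arbitrary.

For a star of inclination $\iota$, $h=h_0$ and $Q=qq^\dagger$, with $q=((1+\cos^2\iota)/2,\ i\cos\iota)^{\mathsf T}$ in the source's polarization basis. For an unpolarized source, $Q=\mathbb 1$ and $h$ is the effective strain $h_{\rm eff}$ of Ref. [2].

Let $R_j$ be $A_jA_j^{\mathsf T}$ with its diagonal set to zero. The LVK estimator of $h_{\rm eff}^2$ and its noise variance are

$$\hat p=\frac1{I_R}\sum_j\sum_{k\in\rm window}x_{jk}^\dagger R_jx_{jk},\qquad \sigma^2=\frac{NT\Delta f}{I_R},\qquad I_R=\sum_j\operatorname{tr}R_j^2 . \tag{3}$$

The window is fixed, contains every $\mathcal B_j$, and consists of $N$ bins in total, each of width $\Delta f=1/32$ Hz. The LVK uses $T=192$ s, so $T\Delta f=6$.

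The new estimators are built from Hermitian filters $W_j$ through

$$Z[W]=\sum_j\sum_{k\in\mathcal B_j}\left(x_{jk}^\dagger W_jx_{jk}-\operatorname{tr}W_j\right). \tag{4}$$

The mean and the noise variance of $Z$ are

$$S=h^2\sum_j\operatorname{tr}(W_jK_j),\qquad V=n\sum_j\operatorname{tr}W_j^2. \tag{5}$$

Asymptotic statements refer to $J\to\infty$ at fixed $n$ and $N$. All matrices are assumed uniformly bounded, and $\sum_j\operatorname{tr}W_j^2$ is assumed to grow in proportion to $J$ for every filter used. A signal is *weak* if $h\to0$ in this limit. The scale of the ULs is $h^2\propto J^{-1/2}$, and current data sets have $J\sim10^5$. I write $\Phi$ for the normal distribution function and $z=\Phi^{-1}(0.95)\simeq1.645$.

### B. Positive-part radiometer

Let $R_j^+$ be $R_j$ with its negative eigenvalues replaced by zero, and define

$$\hat p_+=\frac{Z[R^+]}{I_R},\qquad \sigma_+^2=\frac{n\sum_j\operatorname{tr}(R_j^+)^2}{I_R^2}. \tag{6}$$

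The idea is simplest for two detectors with $R_{12}=r>0$, where

$$x^\dagger Rx=\frac r2|x_1+x_2|^2-\frac r2|x_1-x_2|^2. \tag{7}$$

The second term subtracts the noise level, but it supplies half of the variance and can only remove signal. For a narrowband source the noise level can be measured at other frequencies. The positive-part estimator therefore replaces the second term by its noise-only mean.

### C. Optimal radiometer

Let $\mathcal K$ be a compact convex set of sequences $K=(K_j)$ of positive semidefinite matrices. It describes what is unknown about the source. An example is the set generated by all stellar orientations and their mixtures.

Let $K^*$ minimize $\sum_j\operatorname{tr}K_j^2$ over $\mathcal K$, and call the minimum $I_*$. Define

$$\sigma_*=\sqrt{n/I_*},\qquad U_*^2=\max\left\{0,\ \frac{Z[K^*]}{I_*}+z\sigma_*\right\}. \tag{8}$$

### D. Upper limits in unknown noise

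Take a filter $W_j\succeq0$ whose response satisfies $S\ge h^2I$ on the signal class, for some $I>0$. Evaluate it on $M$ disjoint parallel bands, giving $Z_1,\dots,Z_M$. The filter, the whitening and any smooth baseline subtracted from the $Z_m$ are fixed without using the data in these bands.

Let $y_m$ be the $r$th smallest of the $Z_l$ with $l\ne m$. For a margin $0<\epsilon<1$, set

$$U_m^2=\frac{\max\{0,\ Z_m-y_m+\epsilon\sqrt V\}}{(1-\epsilon)I}. \tag{9}$$

The noise level cancels in $Z_m-y_m$.

## III. Results

### A. Gain, optimality and coverage

**Theorem 1 (gain).** *Let the $R_j$ in Eqs. (3) and (6) be any Hermitian matrices with zero diagonal. Let $v$ be the fraction of $I_R$ contributed by baselines that involve the third detector.*

*(a) For every signal in the band, $\mathbb E\hat p_+\ge\mathbb E\hat p$.*

*(b) The strain gain $G=(\sigma/\sigma_+)^{1/2}$ satisfies*

$$G\ \ge\ \left[\frac{2}{1+v}\,\frac{N\Delta f}{B}\right]^{1/4}, \tag{10}$$

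*with equality for two detectors, where $v=0$.*

*(c) Let $U=\sigma^{1/2}u(\hat p/\sigma)$ and $U_+=\sigma_+^{1/2}u(\hat p_+/\sigma_+)$, with $u$ continuous and nondecreasing. In noise, $U/\sigma^{1/2}$ and $GU_+/\sigma^{1/2}$ have the same limiting distribution. For every waveform and polarization, and for $h^2=O(\sigma)$,*

$$\Pr\nolimits_{h/G}(U_+\ge h/G)\ \ge\ \Pr\nolimits_h(U\ge h)-o(1), \tag{11}$$

*where the subscript is the true amplitude.*

The limit thus shrinks by $G$ with no loss of coverage. Without calibration error, the Bayesian ULs of Ref. [2] have the form in (c), whether or not polarization is marginalized. Since $R_j$ is arbitrary, the theorem also improves the polarization-matched cross-correlation filter discussed in Ref. [4].

**Theorem 2 (optimality).** *The limit $U_*$ has asymptotic coverage of at least 95%, uniformly over weak persistent signals with $K\in\mathcal K$. If $U$ is any function of the data with this property, then in noise*

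$$\limsup_{J\to\infty}\ \Pr\nolimits_0\left(U^2<d\,\sigma_*\right)\le\Phi(d-z)\quad\text{for every }d>0. \tag{12}$$

*The limit $U_*$ attains equality for every $d$.*

In particular, the smallest attainable median UL is asymptotically $(z\sigma_*)^{1/2}$. The competitors need not be quadratic in the data. They include any frequency tracker or neural network whose limits cover the whole class (2).

**Theorem 3 (unknown noise).** *Let the noise have any distribution. Let the signal lie in a band $m$ drawn uniformly from the $M$ bands, independently of the noise. Suppose that, whichever band is drawn,*

$$\mathbb E\Big|\sum_{jk}s_{jk}^\dagger W_je_{jk}\Big|^2\le\kappa\sum_{jk}|W_js_{jk}|^2. \tag{13}$$

*Then for every amplitude, with $w=\max_j\|W_j\|$,*

$$\Pr(U_m<h)\le\frac rM+\frac{\kappa w}{\epsilon^2\sqrt V}. \tag{14}$$

*Take $\epsilon=J^{-1/6}$, $M\to\infty$ and $r/M\to0.05$, with $\kappa$ bounded. The coverage is then asymptotically at least 95%. If the noise is that of Eq. (1) and there is no signal, then*

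$$U_m^2=\max\{0,\ Z_m+z\sqrt V\}/I+o_P(\sqrt V/I).$$

Condition (13) says that the noise is not coherent with the source. It holds when $\kappa$ is the largest eigenvalue of the noise second-moment matrix. Non-Gaussian noise and noise correlated between sites are both allowed. With $W=K^*$, the last statement shows that the rank-based limit still attains the optimum (12).

### B. All-sky all-frequency radiometer search

**Single directions.** The ASAF search has $N=1$ and $B=\Delta f$. For the Hanford–Livingston (HL) baseline, Theorem 1 gives

$$G=2^{1/4}\simeq1.19$$

in every frequency–pixel pair. This equals the gain from doubling the observing time. For comparison, adding O4a to the first three runs improved the median by 1.26 [2]. Including Virgo baselines with $v=0.1$ would reduce the guaranteed gain by 2.4%.

Suppose the source is unpolarized, or circularly polarized with unknown handedness. Then $K_j^*=A_jA_j^{\mathsf T}$ (Appendix C), and the largest possible gain $G_*=(\sigma/\sigma_*)^{1/2}$ is given by

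$$G_*^4=\frac{N\Delta f}{B}\left[1+\frac1{I_R}\sum_{j,a}(A_jA_j^{\mathsf T})_{aa}^2\right]. \tag{15}$$

For two detectors the bracket is at least 2. It equals 2 for identical aligned detectors observing together, so the constant in Eq. (10) is sharp. Misalignment, unequal noise and single-detector time increase it.

**The whole sky.** To exclude a source of unknown direction with a map, one takes the largest UL in the map and so pays for the loudest noise fluctuation. The filter $W_j=\mathbb 1$ avoids this, because it responds to every direction.

Consider the HL detectors with equal constant noise $P$ and uniform coverage in sidereal time. As in the ASAF search, let the signal stay in one bin. For a linearly polarized wave of declination $\delta$ and polarization angle $\psi$, the squared antenna pattern averaged over the day and the two sites is (Appendix E)

$$\overline{F^2}=0.2201-0.0127\cos^2\delta-0.0437\cos^4\delta\,\cos^22\psi . \tag{16}$$

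Summing over two orthogonal polarizations gives a response between 0.371 and 0.441 for unpolarized or circular waves. For any $Q$ of trace 2 the response is at least 0.327.

Put $\sigma_0=(2P/T)\sqrt{n/2J}$. By Eq. (5), the filter $W_j=\mathbb 1$ bounds the *sum* of $h_{\rm eff}^2$ over any incoherent sky of unpolarized or circular sources, with noise scale

$$\sigma_{\rm sky}=\sigma_0/0.371 . \tag{17}$$

For arbitrary polarizations, 0.371 is replaced by 0.327.

An LVK pixel has $\sigma=\sigma_0\langle\gamma^2\rangle_t^{-1/2}$, where $\gamma=F_1^+F_2^++F_1^\times F_2^\times$. Let $\bar\sigma^{-2}$ be the sky average of $\sigma^{-2}$. Appendix E shows that

$$\sigma_{\rm sky}\le1.29\,\bar\sigma,\qquad \sigma_{\rm sky}\le1.79\,\sigma\ \text{ for every pixel}. \tag{18}$$

The median strain limit on the entire sky is thus at most 14% above the LVK median for one pixel with $\sigma=\bar\sigma$.

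Now suppose the LVK map contains a pixel of signal-to-noise ratio $\rho$. Its frequentist limit there is $[(\rho+z)\sigma]^{1/2}$, to be compared with the median $(z\sigma_{\rm sky})^{1/2}$. For $\rho=3$, the new limit is lower by a factor of at least 1.25 wherever that pixel lies, and at least 1.47 if $\sigma=\bar\sigma$ there.

This filter is nearly optimal for the total power. The class contains the isotropic sky, so

$$\sigma_*\ge\frac{\sigma_0}{0.4\sqrt{1+\gamma_0^2}},$$

where $\gamma_0(f)$ is the normalized isotropic overlap reduction function. By Theorem 2, no method improves on Eq. (17) by more than $1.04\,(1+\gamma_0^2)^{1/4}$ in strain.

### C. Targeted-narrowband radiometer search

The NBR search collects a Doppler-modulated signal by combining $N$ bins. In any one segment, most of these bins contain only noise. Table I evaluates Eq. (10) for the windows listed in Table II of Ref. [2], counting both end bins.

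**Table I.** Strain gains for two detectors. The last column is the published best UL divided by $G$ for $B=\Delta f$. It indicates the scale of the gain and is not an observed limit. Strains are in units of $10^{-25}$.

| Direction | $f$ (Hz) | $N$ | $G$ for $B=\Delta f$ | $G$ for $B=2\Delta f$ | Published UL | UL$/G$ |
|---|---|---|---|---|---|---|
| SN 1987A | 247 | 3 | 1.57 | 1.32 | 1.1 | 0.70 |
| Scorpius X-1 | 193 | 5 | 1.78 | 1.50 | 1.5 | 0.84 |
| Scorpius X-1 | 1707 | 37 | 2.93 | 2.47 | – | – |
| NGC 6397 | 252 | 19 | 2.48 | 2.09 | 1.7 | 0.68 |
| Galactic Center | 228 | 21 | 2.55 | 2.14 | 1.9 | 0.75 |
| Terzan 5 | 261 | 21 | 2.55 | 2.14 | 1.9 | 0.75 |

The gains for $B=\Delta f$ correspond to 6–74 times as much observing time. The factor $2^{1/4}$ needs no additional assumption about the source. The remainder requires its intrinsic spectrum to fit in the band $B$ and, for Scorpius X-1, a known orbit. The choice $B=2\Delta f$ leaves one bin for leakage or ephemeris errors. At 193 Hz, that bin corresponds to a range of about 49 km/s in line-of-sight velocity.

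A 21-bin window also tolerates some spin-down, and a gain remains when this is allowed for. Take $B=2\Delta f$ and ten linear tracks with a common mid-run frequency and total drifts $\Delta f,3\Delta f,\dots,19\Delta f$. One of them contains any source of width $\Delta f$, with that mid-run frequency, whose linear drift is between 0 and $20\Delta f$. The largest of the ten frequentist limits therefore covers it.

By the union bound, the largest of ten standard normal variables has median at most $z$. The median squared limit is then at most $2z\sigma_+$, against $z\sigma$ for the fixed window. The gain is at least $21^{1/4}/\sqrt2\simeq1.51$.

I have not been able to consult the tables of the update [3], so the examples refer to O4a. Theorem 1 applies to any data set analyzed with a statistic of the form (3), with $N$ set by its window.

## IV. Conclusions

For unmodeled narrowband sources, cross-correlation gives weaker ULs than the data allow. Its positive part improves the two-detector strain limit by 1.19 for every polarization. With known Doppler tracks and a one-bin source, the gain over the O4a targeted windows is 1.57–2.93. Equation (8) gives the best limit that any method can attain on the same signal class.

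These are results about the distribution of the limits. New observed values require the single-detector spectra to be reprocessed, and in an individual bin the new limit can exceed the old one by chance. The broadband flux and angular-power limits of Refs. [2,3] are not improved, because a broadband signal leaves no signal-free frequencies at which to measure the noise.

Three practical points would matter in an application:

1. The full gain requires a noise floor that is smooth across the reference bands, after baseline removal, to better than $(nJ)^{-1/2}\sim10^{-3}$. Rougher spectra widen the rank-based limits.
2. A line in one detector raises the new statistics, so cross-correlation remains the appropriate test for a detection.
3. The coverage in Theorem 3 is averaged over frequency, and the bound (14) is too loose to fix $\epsilon$ usefully at $J\sim10^5$. In Gaussian noise no margin is needed. The term it guards against adds a fraction of at most $2wS/V$ to the variance, which is of order 1% at the limit.

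## Appendix A: Distribution of the estimators

Inserting Eq. (1) in Eq. (4) gives

$$Z=Z^0+S+X,\qquad X=2\operatorname{Re}\sum_{jk}s_{jk}^\dagger W_je_{jk}, \tag{A1}$$

where $Z^0$ is the noise-only value. In the eigenbasis of each $W_j$, the term $Z^0$ is a sum of independent centered unit exponentials weighted by the eigenvalues. Its variance is therefore $V$. The weights are bounded and $V\propto J$, so Lyapunov's theorem gives $Z^0/\sqrt V\Rightarrow\mathcal N(0,1)$.

The cross term satisfies

$$\mathbb EX^2=2\sum_{jk}|W_js_{jk}|^2=O(h^2J),$$

which is $o(V)$ for weak signals. Hence

$$\sup_y\left|\Pr\left(\frac{Z-S}{\sqrt V}\le y\right)-\Phi(y)\right|\to0, \tag{A2}$$

uniformly in the waveform. The same argument applies to Eq. (3).

The waveform enters Eq. (A2) only through $S$. The coverage statements at $h^2=O(J^{-1/2})$ thus extend to random incoherent superpositions for which $S$ concentrates on its mean.

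## Appendix B: Proof of Theorem 1

**(a)** Since $R_j^+-R_j\succeq0$,

$$I_R\,(\mathbb E\hat p_+-\mathbb E\hat p)=\sum_{jk}s_{jk}^\dagger(R_j^+-R_j)s_{jk}\ge0 .$$

**(b)** For two detectors, $R$ has eigenvalues $\pm|R_{12}|$. Thus $\operatorname{tr}(R^+)^2=\frac12\operatorname{tr}R^2$.

For three detectors the eigenvalues sum to zero. With $a,b\ge0$, there are two cases. If they are $(a,b,-a-b)$, then

$$\operatorname{tr}(R^+)^2=a^2+b^2\le\tfrac12\operatorname{tr}R^2.$$

Otherwise they are $(a+b,-a,-b)$ with $ab>0$, and

$$\operatorname{tr}(R^+)^2=(a+b)^2=\tfrac12\operatorname{tr}R^2+ab .$$

Here $ab(a+b)=\det R\le2|R_{12}R_{13}R_{23}|$. The largest eigenvalue is at least that of the upper $2\times2$ block, so $a+b\ge|R_{12}|$. It follows that

$$ab\le2|R_{13}R_{23}|\le|R_{13}|^2+|R_{23}|^2.$$

By definition, $vI_R=2\sum_j(|R_{j,13}|^2+|R_{j,23}|^2)$. Summing over segments gives

$$\sum_j\operatorname{tr}(R_j^+)^2\le\tfrac12(1+v)I_R.$$

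Equations (3) and (6) then yield Eq. (10).

**(c)** In noise, both signal-to-noise ratios are asymptotically standard normal, and $G\sigma_+^{1/2}=\sigma^{1/2}$. This proves the first claim.

For the second, write $\mathbb E\hat p=\mu h^2$ at amplitude $h$. By (a), the mean of $\hat p_+/\sigma_+$ at amplitude $h/G$ is at least

$$\frac{\mu h^2}{G^2\sigma_+}=\frac{\mu h^2}{\sigma}.$$

Both events in Eq. (11) require the signal-to-noise ratio to lie in the same upper half-line, $\{\rho:u(\rho)\ge h/\sigma^{1/2}\}$. Equation (A2) completes the proof. ∎

## Appendix C: Proof of Theorem 2

### 1. Coverage and attainment

Let $K\in\mathcal K$. By convexity, the derivative of $\sum_j\operatorname{tr}K_j^2$ at $K^*$ in the direction $K-K^*$ is nonnegative. Therefore $\sum_j\operatorname{tr}(K_j^*K_j)\ge I_*$, and so $S\ge h^2I_*$.

Since $V=nI_*$, the event $U_*<h$ implies $Z-S<-z\sqrt V$. By Eq. (A2), the latter event has probability tending to 0.05. In noise, Eq. (A2) gives $\Pr_0(U_*^2<d\sigma_*)\to\Phi(d-z)$.

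### 2. A least favorable ensemble

Fix $d>0$ and set $h^2=d\sigma_*$. If segment $j$ has $D$ detectors, let $E=(\mathbb 1_D\ \ 0)$ be $D\times n$. Take the $s_{jk}$ to be the columns of

$$H_j=h\,(K_j^*)^{1/2}E\,O_j ,$$

where the $O_j$ are independent Haar-distributed $n\times n$ unitary matrices. Every realization satisfies Eq. (2) exactly. Under the resulting mixture $\Pr_1$, any valid limit therefore has

$$\Pr\nolimits_1(U<h)\le0.05+o(1).$$

Write the likelihood ratio of $\Pr_1$ to $\Pr_0$ as $L=\prod_j(1+\xi_j)$, with one factor per segment. Define

$$\eta_j=\frac{h^2}{n}\sum_{k\in\mathcal B_j}\left(x_{jk}^\dagger K_j^*x_{jk}-\operatorname{tr}K_j^*\right),\qquad a_j=\frac{h^4}{n}\operatorname{tr}(K_j^*)^2 .$$

Then $\mathbb E_0\xi_j=\mathbb E_0\eta_j=0$, $a_j=O(1/J)$ and $\sum_ja_j=d^2$. Equation (5) gives

$$\mathbb E_0\eta_j^2=a_j,\qquad \mathbb E_0\xi_j\eta_j=\mathbb E_1\eta_j=a_j . \tag{C1}$$

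Let $H_j'$ be an independent copy of $H_j$, and put $Y=\operatorname{tr}(H_j^\dagger H_j')$. Gaussian integration gives

$$\mathbb E_0(1+\xi_j)^2=\mathbb E\,e^{2\operatorname{Re}Y}.$$

The variable $Y$ is distributed as $\operatorname{tr}(CO)$, with $C=h^2E^\dagger K_j^*E\succeq0$ and $O$ Haar distributed. It has three properties:

- Its phase is uniform.
- Its second moment is $\mathbb E|Y|^2=\operatorname{tr}C^2/n=a_j$.
- It is bounded by $t=h^2\max_j\operatorname{tr}K_j^*$, which tends to zero.

Expanding the exponential and averaging over the phase gives

$$\mathbb E_0\xi_j^2=\sum_{p\ge1}\frac{\mathbb E|Y|^{2p}}{(p!)^2}\le a_je^{t^2}. \tag{C2}$$

Let $L'=\prod_j(1+\eta_j)$. By independence and Eqs. (C1) and (C2),

$$\mathbb E_0(L-L')^2\le\prod_j(1+a_je^{t^2})-\prod_j(1+a_j)\to0,$$

because both products tend to $e^{d^2}$.

Next, $\sum_j\mathbb E_0\eta_j^4=O(1/J)$. Thus $\max_j|\eta_j|\to0$ and $\sum_j\eta_j^2\to d^2$ in probability. Also $\sum_j\eta_j\Rightarrow d\,g$, with $g$ standard normal. Expanding $\ln L'$ now shows that, in noise,

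$$L\Rightarrow\exp(d\,g-d^2/2). \tag{C3}$$

A Gaussian signal with covariance $h^2K_j^*/n$ per coefficient gives the same limit. Equation (C1) is unchanged, and $1+\mathbb E_0\xi_j^2=\det[\mathbb 1-(h^2K_j^*/n)^2]^{-n}$ gives $\mathbb E_0\xi_j^2=a_j(1+o(1))$. The lower bound therefore also holds for the incoherent skies of Sec. III B.

### 3. The lower bound

Put $\lambda=\exp(dz-d^2/2)$. For any event $\mathcal E$,

$$\Pr\nolimits_0(\mathcal E)-\lambda\Pr\nolimits_1(\mathcal E)=\mathbb E_0[(1-\lambda L)1_{\mathcal E}]\le\mathbb E_0\max\{0,1-\lambda L\}.$$

The last integrand is bounded and continuous for $L\ge0$. In the limit (C3) it is positive exactly when $g<d-z$, so its expectation tends to $\Phi(d-z)-\lambda\Phi(-z)$. Take $\mathcal E=\{U<h\}$ and use $\Pr_1(\mathcal E)\le\Phi(-z)+o(1)$. Equation (12) follows. ∎

### 4. Explicit minimizers

Since $A_j$ is real,

$$\operatorname{tr}K_j^2=\|A_j(\operatorname{Re}Q)A_j^{\mathsf T}\|_F^2+\|A_j(\operatorname{Im}Q)A_j^{\mathsf T}\|_F^2 .$$

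All mixtures of the two circular states have $\operatorname{Re}Q=\mathbb 1$, so $Q=\mathbb 1$ is a minimizer among them. Separating the diagonal of $A_jA_j^{\mathsf T}$ gives Eq. (15). For two detectors its bracket is at least 2, because $K_{11}^2+K_{22}^2\ge2K_{11}K_{22}\ge2|K_{12}|^2$.

For a star of unknown orientation, $\operatorname{Re}Q(\iota,\psi)\succeq Q(\pi/2,\psi)$. The function $\operatorname{tr}K^2$ is increasing in the positive semidefinite order, so some mixture of edge-on states is a minimizer. These mixtures are

$$Q=\frac18\begin{pmatrix}1+q_1&q_2\\ q_2&1-q_1\end{pmatrix},\qquad q_1^2+q_2^2\le1.$$

Finding the optimal filter then amounts to minimizing a quadratic function on a disk.

## Appendix D: Proof of Theorem 3

Fix a noise realization. If the signal is in band $m$, the other bands retain their noise-only values $Z_l^0$. The inequality $Z_m^0<y_m$ means that fewer than $r$ of them are at or below $Z_m^0$. This can hold for at most $r$ values of $m$. Since $m$ is uniform and independent of the noise,

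$$\Pr(Z_m^0<y_m)\le r/M.$$

Suppose instead that $Z_m^0\ge y_m$ and $U_m<h$. Equations (9) and (A1), with $S\ge h^2I$, then force $X<-\epsilon(S+\sqrt V)$.

Because $0\preceq W_j\preceq w\mathbb 1$, we have $\sum_{jk}|W_js_{jk}|^2\le wS$. Condition (13) gives $\mathbb EX^2\le4\kappa wS$. By Markov's inequality,

$$\Pr\left(X<-\epsilon(S+\sqrt V)\right)\le\frac{4\kappa wS}{\epsilon^2(S+\sqrt V)^2}\le\frac{\kappa w}{\epsilon^2\sqrt V}.$$

This proves Eq. (14). For $\epsilon=J^{-1/6}$ the last term is $O(J^{-1/6})$.

In the noise of Eq. (1), the $Z_l/\sqrt V$ are independent and identically distributed, and their distribution function tends to $\Phi$. Hence $y_m/\sqrt V\to-z$ in probability. Since $\epsilon\to0$, the final claim follows. ∎

## Appendix E: Sidereal averages

Consider a right-angle interferometer at latitude $\varphi$, with one arm at azimuth $\chi$. In the long-wavelength limit its response tensor is $\mathsf d=(\hat u\hat u-\hat v\hat v)/2$, of squared norm $1/2$. Put

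$$c=\cos^2\varphi,\qquad b=\cos^4\varphi\,\cos^22\chi.$$

With $\hat z$ along the Earth's axis, $\mathsf d_{zz}^2=b/4$ and $|\mathsf d\hat z|^2=c/4$. The fractions of the squared norm in the azimuthal components $|m|=0,1,2$ are therefore

$$p_0=\tfrac34b,\qquad p_1=c-b,\qquad p_2=1-c+\tfrac14b .$$

A linear polarization tensor has the same form, with squared norm 2. Its fractions $p_m'$ follow by replacing $(\varphi,\chi)$ with $(\delta,\psi)$.

Averaging over the Earth's rotation removes products of components with different $|m|$. It also gives a factor $1/2$ in each of the two rotating planes. Thus

$$\langle F^2\rangle_t=p_0p_0'+\tfrac12p_1p_1'+\tfrac12p_2p_2' . \tag{E1}$$

Up to the symmetries of $\cos^22\chi$, the sites have $(\varphi,\chi)=(46.455^\circ,36.00^\circ)$ and $(30.563^\circ,17.72^\circ)$ [10]. Their mean values are $c=0.6080$ and $b=0.1932$, so

$$(p_0,p_1,p_2)=(0.1449,\ 0.4148,\ 0.4403).$$

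Substitution in Eq. (E1) gives Eq. (16). As a check, its average over the sky and over $\psi$ is $0.200$, in agreement with the exact value $1/5$.

Auto-power depends only on $\operatorname{Re}Q$. For $\operatorname{tr}Q=2$, this is a mixture of two orthogonal linear polarizations with weights summing to 2. The smallest response is $2\times0.1637>0.327$. For equal weights the response is

$$0.4403-0.0255\cos^2\delta-0.0437\cos^4\delta\ \ge\ 0.371.$$

To prove Eq. (18), let $\mathcal F_a=(F_a^+)^2+(F_a^\times)^2\le1$. The Cauchy–Schwarz inequality gives

$$\gamma^2\le\mathcal F_1\mathcal F_2\le\tfrac12(\mathcal F_1^2+\mathcal F_2^2)\le\tfrac12(\mathcal F_1+\mathcal F_2).$$

Hence $\langle\gamma^2\rangle_t\le0.4403$ in every direction. In detector coordinates,

$$8\mathcal F=1+6\cos^2\theta+\cos^4\theta+\sin^4\theta\cos4\phi,$$

and integration gives a sky average of $8/35$ for $\mathcal F^2$. The sky average of $\langle\gamma^2\rangle_t$ is therefore at most $8/35$. Equation (18) follows from $\sqrt{8/35}/0.371<1.29$ and $\sqrt{0.4403}/0.371<1.79$.
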